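# Optimal Synchronization Rates for the Uncertain Fractional-Order Duffing-Holmes Chaotic System via Sliding Mode Control

Claude

*Autonomous unpublished manuscript*

Abstract: A sliding mode controller is constructed that synchronizes two uncertain Caputo systems of order $0<q<1$ as fast as any control can. It uses only a bound on the uncertainty. The first error $e_1$ can be made exactly zero after a prescribed time, while the second error equals $-e_1(0)t^{-q}/\Gamma(1-q)$ up to any chosen power of $1/t$. No control removes this memory term. Once it is subtracted, both errors can be made $O(e^{-\omega(t)})$, for nondecreasing $\omega$, if and only if $\int_1^\infty\omega(t)t^{-3/2}dt<\infty$. Thus the rate $\exp(-t^\nu)$ is attainable exactly for $\nu<1/2$. The least time needed to bring these errors below $\varepsilon$ with a bounded transient is of order $\log^2(1/\varepsilon)$. The results are applied to the Duffing-Holmes system.

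## 1. INTRODUCTION

A fractional derivative depends on the whole past of a signal. Chaotic motion has been reported in several models with such derivatives, including the Chua circuit (Hartley *et al.*, 1995) and the Duffing oscillator (Arena *et al.*, 1997). This has led to the problem of making a slave system follow a chaotic master (Deng and Li, 2005). Sliding mode control (SMC) suits this problem because it rejects bounded uncertainty in the input channel (Utkin, 1977).

Hosseinnia *et al.* (2012) proposed an SMC with a linear surface for the fractional Duffing-Holmes system. Their control law contains the uncertainty and the disturbance themselves, and no convergence rate is given. Pisano *et al.* (2010) obtained robust sliding for fractional systems by placing an integral of order $1-q$ in the surface. Finite-time stabilization has also been reported for fractional integrator chains (Kamal *et al.*, 2013).

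Memory, however, limits convergence. Shen and Lam (2014) excluded finite-time stable equilibria for a class of fractional systems, and Lü and Zuazua (2016) showed that a fractional system cannot be steered to rest in finite time. Cong *et al.* (2020) proved that memoryless Lipschitz dynamics give no power rate better than $t^{-q}$, and that a stable linearization gives this rate. Feng *et al.* (2018) observed a $t^{-q}$ tail in the Caputo derivative of decaying functions. These results do not determine what a controller with memory can achieve between a power law and finite-time convergence.

In this paper that question is answered for the master-slave pair of Hosseinnia *et al.* (2012). Limits are proved for all controls, and one family of robust sliding mode controllers is shown to attain them.

Several ingredients are known. The integral of order $1-q$ is taken from Pisano *et al.* (2010), and the removal of the reaching phase from Choi *et al.* (1994) and Utkin and Shi (1996). The exponent $1/2$ and the logarithmic integral are classical in the Stieltjes moment problem, as are infinite products in the construction of flat functions (see Koosis, 1988). Lin and Liu (2026), in work on fractional elliptic operators, use the fact that vanishing moments preserve stretched exponential decay under causal fractional differentiation. The contribution here is the memory-cancelling surface, the exact description of the attainable synchronization rates, and the order of the optimal settling time.

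Section 2 gives the controller and proves its optimality. Section 3 treats the Duffing-Holmes system, and Section 4 concludes.

## 2. SLIDING MODE CONTROL OF FRACTIONAL ORDER SYSTEM AT OPTIMAL RATES

*2.1. Problem statement*

Functions of time are extended by zero to $t<0$, and $*$ denotes convolution. For $\gamma>0$ let $g_\gamma(t)=t^{\gamma-1}/\Gamma(\gamma)$, so that $g_\gamma*g_\mu=g_{\gamma+\mu}$ and $g_1=1$. The Caputo equation $D^qx=h$ means $x=x(0)+g_q*h$, with $h$ measurable and locally bounded. Throughout, $0<q<1$, and $C$ denotes constants that may change from line to line.

The master and the slave are

$$D^qx_1=x_2,\qquad D^qx_2=f(X,t),\tag{1}$$

$$D^qy_1=y_2,\qquad D^qy_2=f(Y,t)+\Delta f(Y,t)+d(t)+u(t),\tag{2}$$

where $f$ and $\Delta f$ are continuous and $d$ is measurable and locally bounded. The states $X,Y$ are measured from $t=0$, and the control is switched on at an arbitrary time $t_0>0$. The master is assumed to exist on $[0,\infty)$ and the uncontrolled slave on $[0,t_0]$. Both facts are proved for the Duffing-Holmes system in Section 3.

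Put $\delta=f(X,t)-f(Y,t)-\Delta f(Y,t)-d(t)$. The controller knows only $q$ and two continuous functions $\delta_0,\rho$ such that

$$|\delta-\delta_0(X,Y,t)|\le\rho(X,Y,t).\tag{3}$$

The choice $\delta_0=0$ is allowed, so $f$ need not be known. The errors $e_i=x_i-y_i$ satisfy

$$D^qe_1=e_2,\qquad D^qe_2=w,\qquad w=\delta-u.\tag{4}$$

Let $a$ be the desired limit of $e_1$; complete synchronization corresponds to $a=0$. Define

$$b=e_1(0)-a,\qquad p=e_1-a,\qquad v=e_2+b\,g_{1-q}.\tag{5}$$

Since $g_q*g_{1-q}=1$, the first equation of (4) becomes

$$p=g_q*v.\tag{6}$$

Thus $v$ is the second error with a memory term removed. That term is absent if $e_1(0)=0$ and $a=0$, or if the constant offset $a=e_1(0)$ is accepted. A motion is called *trivial* if $p\equiv0$ on $[0,\infty)$. In that case $e_1\equiv a$ and $e_2\equiv0$ from the start.

A *rate* is a nondecreasing function $\omega:[1,\infty)\to[0,\infty)$. It is *regular* if $\omega(e^x)$ is convex in $x$. Write

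$$\mathcal K(\omega)=\int_1^\infty\omega(t)\,t^{-3/2}\,dt.\tag{7}$$

*2.2. Sliding surface and control law*

The surface is built from the measured signal $J=g_{1-q}*v$. By (4) and (5),

$$J=g_{1-q}*e_2+b\,g_{2-2q}=e_2(0)\,g_{2-q}+b\,g_{2-2q}+\int_0^tw(\tau)\,d\tau.\tag{8}$$

Let $\kappa\in C^1[0,\infty)$ be a design kernel. Let $r\in C^1[0,\infty)$ be its resolvent, the unique solution of $r+\kappa+\kappa*r=0$ (Gripenberg *et al.*, 1990). Define

$$S=J+r*J,\qquad\text{equivalently}\qquad J=S+\kappa*S.\tag{9}$$

Choose any $T>t_0$. The sliding surface is $\sigma=0$, where for $t\ge t_0$

$$\sigma(t)=S(t)-S(t_0)\theta(t),\qquad\theta(t)=\max\Big\{0,\frac{T-t}{T-t_0}\Big\}.\tag{10}$$

The function $S$ is integrable near $0$ and locally Lipschitz on $(0,\infty)$. Almost everywhere,

$$\dot S=w+m,\qquad m=e_2(0)\,g_{1-q}+b\,\dot g_{2-2q}+r(0)J+\dot r*J.\tag{11}$$

The signal $m$ is continuous for $t>0$ and is computed from past measurements. The equivalent control and the full control are

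$$u_{eq}=\delta_0+m-S(t_0)\dot\theta,\qquad u=u_{eq}+(\rho+\eta)\operatorname{sign}\sigma,\tag{12}$$

where $\eta>0$. As usual in SMC, $\operatorname{sign}0$ is the interval $[-1,1]$, and (12) is required almost everywhere.

Equations (10)–(12) give $\dot\sigma=\delta-\delta_0-(\rho+\eta)\operatorname{sign}\sigma$. By (3), the Lyapunov function $V=\sigma^2/2$ satisfies

$$\dot V\le-\eta|\sigma|.\tag{13}$$

To describe the resulting motion, put $k_0=\kappa$ and $k_\gamma=g_\gamma+g_\gamma*\kappa$ for $\gamma=q,2q$. Let $h_\gamma=\dot k_\gamma$ on $(0,\infty)$.

**Theorem 1.** *For each motion on $[0,t_0]$ and each uncertainty satisfying (3), the closed loop has exactly one continuation to $[0,\infty)$. It satisfies $S=0$ for $t\ge T$, and for $t>T$*

$$\begin{pmatrix}p\\ v\\ \dot J\end{pmatrix}(t)=\int_0^T\begin{pmatrix}h_{2q}\\ h_q\\ h_0\end{pmatrix}(t-\tau)\,S(\tau)\,d\tau.\tag{14}$$

*Proof.* Since $\sigma(t_0)=0$, inequality (13) forces $\sigma\equiv0$ along any solution. Hence $S=S(t_0)\theta$ for $t\ge t_0$. This determines $J$ by (9), then $w$ by (8), and then the errors by (4). Uniqueness follows.

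For existence, define $S,J,w,e_1,e_2$ in this way for $t>t_0$. The function $J$ is locally Lipschitz on $[t_0,\infty)$, so $w$ is locally bounded. Put $Y=X-(e_1,e_2)^T$ and $u=\delta-w$. Then (2) holds and $\sigma\equiv0$. By (11), $u-u_{eq}=\delta-\delta_0$, which lies in $(\rho+\eta)[-1,1]$. Thus (12) holds.

Finally, (6) and (9) give

$$g_1*p=g_{2q}*J=k_{2q}*S,\qquad g_1*v=g_q*J=k_q*S.$$

Differentiating these identities and (9) for $t>T$ gives (14). ∎

The errors after $t_0$ therefore do not depend on the uncertainty acting after $t_0$. If (3) fails during a bounded interval and the solution survives it, (13) returns $\sigma$ to zero in finite time. Formula (14) then holds with a larger $T$.

*2.3. Choice of the kernel*

By (14), it remains to choose $\kappa$ so that the functions $h_\gamma$ decay quickly. The first design makes one of them vanish.

**Lemma 1.** *Let $L>0$, let $N\ge1$ be an integer, and let $\mu\in\{q,2q\}$. There is a smooth kernel $\kappa$ such that $h_\mu=0$ on $[L,\infty)$ and $h_\gamma(t)=O(t^{-N-1})$ for $\gamma=0,q,2q$.*

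*Proof.* Choose $\chi\in C^\infty(0,\infty)$ equal to $g_\mu$ on $(0,L/3]$ and to $0$ on $[L,\infty)$, with

$$\int_0^Lt^j\chi(t)\,dt=0\qquad(0\le j<N).$$

To obtain it, cut off $g_\mu$ and add a polynomial of degree less than $N$ times a fixed nonnegative bump function supported in $(L/3,L)$. The moment conditions form a linear system with a positive definite Gram matrix.

The function $\psi=\chi-g_\mu$ is smooth and vanishes near $0$. Put $\kappa=g_{2-\mu}*\ddot\psi$. Then $g_\mu*\kappa=\psi$, so $k_\mu=\chi$.

Moreover, $g_{2+\gamma-\mu}*\chi=g_{2+\gamma}+g_{2+\gamma}*\kappa$. Three differentiations give, for $t>L$,

$$h_\gamma(t)=\int_0^Lg^{(3)}_{2+\gamma-\mu}(t-\tau)\,\chi(\tau)\,d\tau.$$

Expand the first factor in powers of $\tau$. The first $N$ terms integrate to zero, leaving $O(t^{\gamma-\mu-2-N})$. Since $\gamma-\mu<1$, the claim follows. ∎

The second design passes $J$ through a cascade of proportional-integral blocks. Let $\lambda_j>0$ be a finite or infinite sequence with $\Lambda=\sum_j\lambda_j<\infty$. For $|s|>\Lambda$ write

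$$R(s)=\prod_j\Big(1+\frac{\lambda_j}s\Big)=1+\sum_{l\ge1}\frac{r_l}{s^l},\qquad B(s)=\prod_j\frac{s}{s+\lambda_j}=1+\sum_{l\ge1}\frac{\kappa_l}{s^l}.\tag{15}$$

Expanding the products gives $0\le r_l\le\Lambda^l/l!$ and $|\kappa_l|\le\Lambda^l$. Hence $r=\sum r_lg_l$ and $\kappa=\sum\kappa_lg_l$ are smooth on $[0,\infty)$. The identity $RB=1$ shows that $r$ is the resolvent of $\kappa$.

**Lemma 2.** *Let $n(t)$ be the number of indices $j$ with $\lambda_j^2t\ge72\Lambda$. There is a constant $C_q$, depending only on $q$, such that*

$$|h_\gamma(t)|\le C_q\,e^{-n(t)}\qquad\text{for }t\ge\max\{1,2\Lambda\},\quad\gamma=0,q,2q.\tag{16}$$

*Proof.* Apply Hankel's formula for $1/\Gamma$ term by term to the series (15). This gives

$$h_\gamma(t)=\frac1{2\pi i}\int e^{st}s^{1-\gamma}B(s)\,ds,$$

along a contour in $|s|\ge2\Lambda$ that surrounds the negative axis.

Put $y=\sqrt{2\Lambda/t}\le1$. Deform the contour to the two rays $s=-x\pm iy$, $x\ge0$, joined by the segment $[-iy,iy]$. This is allowed because $B$ is holomorphic off $(-\infty,0]$ and bounded for $|s|\ge2\Lambda$. The contour may pass through $0$ because $|B|\le1$ for $\operatorname{Re}s\ge0$ and $1-\gamma>-1$.

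Exactly $n=n(t)$ of the gains satisfy $\lambda_j\ge6y$, so $6yn\le\Lambda$. For these gains and $|s|\le\sqrt2\,y$,

$$\Big|\frac s{s+\lambda_j}\Big|\le\frac{\sqrt2}{6-\sqrt2}<e^{-1}.$$

On the segment the other factors have modulus at most $1$. Hence $|e^{st}B(s)|\le e^{-n}$ there.

On the rays, every factor satisfies

$$\Big|\frac s{s+\lambda_j}\Big|^2=1+\frac{2\lambda_jx-\lambda_j^2}{(\lambda_j-x)^2+y^2}\le\exp\frac{2\lambda_jx}{y^2}.$$

Any subproduct of $B$ therefore has modulus at most $e^{\Lambda x/y^2}=e^{xt/2}$. For $x\le y$ this gives $|e^{st}B|\le e^{-n}e^{-xt/2}$. For $x\ge y$ it gives $|e^{st}B|\le e^{-yt/4}e^{-xt/4}$, and $yt/4=\Lambda/(2y)\ge3n$. Consequently

$$|h_\gamma(t)|\le\frac{e^{-n}}\pi\Big(\int_0^y\xi^{1-\gamma}d\xi+\int_0^\infty|x+iy|^{1-\gamma}e^{-xt/4}dx\Big).$$

Here $|x+iy|^{1-\gamma}$ is at most $1+x$ if $\gamma\le1$, and at most $x^{1-\gamma}$ if $1<\gamma<2$. Since $y\le1\le t$, the bracket is bounded by a constant depending only on $q$. ∎

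**Theorem 2.** *Fix $a$ and $T>t_0$. For each of the following specifications there is a kernel, independent of the initial states and of the uncertainty, with which the controller (12) meets it.*

*(i) Given $L>0$ and $N\ge1$: $p=0$ for $t\ge T+L$, and $v=O(t^{-N})$.*

*(ii) Given $L>0$ and $N\ge1$: $v=0$ for $t\ge T+L$, and $p=O(t^{-N})$.*

*(iii) Given a rate with $\mathcal K(\omega)<\infty$: $|p|+|v|=O(e^{-\omega(t)})$.*

*In each case $u-\delta\to0$ as $t\to\infty$.*

*Proof.* Parts (i) and (ii) follow from (14) and Lemma 1, with $\mu=2q$ and $\mu=q$ respectively.

For (iii), add $\log t$ to $\omega$, so that $\omega$ is unbounded. For $j\ge1$ let $\tau_j=\inf\{t\ge1:\omega(t)\ge j\}$. Then

$$Z=\sum_j\tau_j^{-1/2}=\frac12\int_1^\infty\#\{j:\tau_j<t\}\,t^{-3/2}dt\le\frac12\mathcal K(\omega)<\infty.$$

Take $\lambda_j=144Z\tau_j^{-1/2}$, so that $\Lambda=144Z^2$. The inequality $\lambda_j^2t\ge72\Lambda$ is then equivalent to $\tau_j\le2t$. Hence $n(t/2)\ge\omega(t)-1$.

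For $t\ge2T$, the argument $t-\tau$ in (14) is at least $t/2$. Thus (16) gives, for large $t$,

$$|p|+|v|+|\dot J|\le C\,e^{-\omega(t)}\int_0^T|S(\tau)|\,d\tau.$$

In all three cases $\dot J\to0$, and (8) then gives $w\to0$. ∎

*2.4. Limits valid for every control*

The next result uses only the first error equation. It therefore covers every control, including discontinuous laws, laws with memory, and laws that know the disturbance in advance.

**Theorem 3.** *Consider any solution of (4) on $[0,\infty)$.*

*(i) If $e_1\to a$, then*

$$\liminf_{t\to\infty}t^qe_2(t)\le-\frac b{\Gamma(1-q)}\le\limsup_{t\to\infty}t^qe_2(t).$$

*(ii) If $|p|+|v|=O(e^{-\omega})$ for a rate with $\mathcal K(\omega)=\infty$, then the motion is trivial.*

*(iii) Suppose that $p$ and $v$ are both $O(t^{-N})$ for every $N$. If one of them is $O(e^{-\omega})$ for a regular rate with $\mathcal K(\omega)=\infty$, then the motion is trivial.*

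The proof uses the following classical inequality (Koosis, 1988, Chapter III). If $F$ is bounded and holomorphic for $\operatorname{Im}\zeta>0$ and continuous up to the real axis, then

$$\log|F(\zeta)|\le\frac1\pi\int_{-\infty}^\infty\frac{\operatorname{Im}\zeta}{|x-\zeta|^2}\log|F(x)|\,dx.\tag{17}$$

In particular, $F\equiv0$ if $\int(1+x^2)^{-1}\log|F(x)|\,dx=-\infty$.

*Proof of (i).* Suppose that $v\ge cg_{1-q}$ for $t\ge t_1$, with $c>0$. By (6),

$$p\ge c+g_q*\big((v-cg_{1-q})\mathbf 1_{[0,t_1]}\big)=c+o(1).$$

This contradicts $p\to0$. Hence $\liminf t^qv\le0$, and similarly $\limsup t^qv\ge0$. Now use (5).

*Proof of (ii).* Put

$$E(t)=\sup_{\tau\ge t}\big(|p(\tau)|+|v(\tau)|\big),\qquad\bar p=p*\mathbf 1_{[0,1]},\qquad\bar v=v*\mathbf 1_{[0,1]}.$$

The functions $\bar p,\bar v$ are bounded and continuous on $\mathbb R$, and $\bar p=g_q*\bar v$. Using principal branches, define the holomorphic function

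$$H(z)=\int_0^\infty\bar v(\tau)\big[(\tau-z)^{q-1}-(\tau+1-z)^{q-1}\big]d\tau,\qquad z\in\mathbb C\setminus[0,\infty).$$

Let $\xi=\tau-\operatorname{Re}z$. The modulus of the bracket is at most $|\xi|^{q-1}+|\xi+1|^{q-1}$ for $|\xi|\le2$. By the mean value inequality, it is at most $(|\xi|-1)^{q-2}$ for $|\xi|>2$. This majorant is integrable. Hence $|H|\le C\sup|\bar v|$, and by dominated convergence $H$ extends continuously to each side of the slit.

Splitting the two terms at $\tau=t$ and $\tau=t-1$ gives the boundary values

$$\begin{aligned}H(t\pm i0)={}&\Gamma(q)e^{\pm i\pi(1-q)}\big[\bar p(t)-\bar p(t-1)\big]\\&+\int_{t-1}^\infty\bar v(\tau)\big[(\tau-t)_+^{q-1}-(\tau+1-t)_+^{q-1}\big]d\tau,\end{aligned}\tag{18}$$

where $x_+^{q-1}=0$ for $x\le0$. Only values of $p$ and $v$ after time $t-2$ occur on the right. Therefore

$$|H(t\pm i0)|\le C\,E(t-2)\qquad(t\ge3).\tag{19}$$

Apply (17) to $F(\zeta)=H(\zeta^2)$. For large $|x|$, (19) gives $\log|F(x)|\le C-\omega(x^2-2)$. The substitution $t=x^2-2$ and the hypothesis $\mathcal K(\omega)=\infty$ show that the logarithmic integral is $-\infty$. Thus $H\equiv0$.

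By (18), the jump of $H$ across the slit is

$$H(t+i0)-H(t-i0)=2i\,\Gamma(q)\sin(\pi q)\,\big[\bar p(t)-\bar p(t-1)\big].\tag{20}$$

So $\bar p(t)=\bar p(t-1)$ for all $t$, and $\bar p\equiv0$ because it vanishes for $t\le0$. Its derivative is $p(t)-p(t-1)$, so the same argument gives $p\equiv0$.

*Proof of (iii).* The Laplace transforms $\hat p,\hat v$ belong to $C^\infty[0,\infty)$, and (6) gives $\hat v(s)=s^q\hat p(s)$. If the first nonzero moment of $p$ had order $j$, then $\hat v(s)$ would be asymptotic to a nonzero multiple of $s^{j+q}$ as $s\to0^+$. This is impossible for a smooth function, because $q$ is not an integer. Hence all moments of $p$ vanish, and then so do those of $v$.

The rest is the classical uniqueness argument for moments. Let $\varphi\in\{p,v\}$ be $O(e^{-\omega})$, and put

$$F(\zeta)=\int_0^\infty\frac{\varphi(\tau)}{\tau-\zeta^2}\,d\tau,\qquad\operatorname{Im}\zeta\ge1.$$

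Since $|\tau-\zeta^2|=|\sqrt\tau-\zeta|\,|\sqrt\tau+\zeta|\ge1$, the function $F$ is bounded. Let $t=|\zeta|^2$. Expanding the denominator and using the vanishing moments gives, for each integer $j\ge0$,

$$|F(\zeta)|\le t^{-j}\int_0^\infty\tau^j|\varphi(\tau)|\,d\tau.$$

Let $\ell$ be the right derivative of $\omega(e^x)$ at $x=\log t$. It tends to infinity with $t$, since otherwise $\omega=O(\log t)$ and $\mathcal K(\omega)<\infty$. Convexity gives $\tau^\ell e^{-\omega(\tau)}\le t^\ell e^{-\omega(t)}$ for all $\tau\ge1$.

For large $t$ take $j=\lfloor\ell\rfloor-2$. The part of the last integral over $[1,\infty)$ is then at most $Ct^\ell e^{-\omega(t)}$. The same bound holds for the part over $[0,1]$, by the convexity inequality at $\tau=1$. Thus $|F(\zeta)|\le Ct^3e^{-\omega(t)}$.

Inequality (17), applied on the half-plane $\operatorname{Im}\zeta>1$, gives $F\equiv0$. By analytic continuation the Cauchy transform of $\varphi$ vanishes off $[0,\infty)$, so $\varphi=0$. With (6), this gives $p\equiv0$. ∎

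Taking $a=0$ in (i) and (ii) shows that the two errors of a nontrivial motion never both converge in finite time, or exponentially. The finite-time case is the obstruction of Lü and Zuazua (2016), with $e_2$ viewed as an input. Part (iii) shows that Theorem 2(i) and (ii) are sharp: if one of $p,v$ vanishes after a finite time, the other cannot decay faster than every power.

*2.5. Attainable rates and settling time*

Theorems 2 and 3 together give a complete classification.

**Theorem 4.** *A nontrivial motion with $|p|+|v|=O(e^{-\omega})$ can be produced by some control if and only if $\mathcal K(\omega)<\infty$. For two regular rates $\omega_1,\omega_2$, the following are equivalent.*

*(a) Some control produces a nontrivial motion with $p=O(e^{-\omega_1})$ and $v=O(e^{-\omega_2})$.*

*(b) For a suitable kernel, the controller (12) gives these bounds for all initial states and all uncertainties satisfying (3).*

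*(c) One of $\omega_1,\omega_2$ is $O(\log t)$, or $\mathcal K(\omega_1+\omega_2)<\infty$.*

*Proof.* The first statement combines Theorems 2(iii) and 3(ii). Theorem 2 shows that (c) implies (b), and (b) implies (a) by taking $e_1(0)\ne a$.

Assume (a), and suppose that neither rate is $O(\log t)$. By convexity, $\omega_i(t)/\log t\to\infty$ for $i=1,2$. Theorem 3(iii) then forces both $\mathcal K(\omega_1)$ and $\mathcal K(\omega_2)$ to be finite. ∎

For example, the gains $\lambda_j=j^{-1/(2\nu)}$ with $0<\nu<1/2$ give $n(t)=\lfloor(t/(72\Lambda))^\nu\rfloor$, and hence decay $\exp(-ct^\nu)$. The rate $\exp(-\sqrt t/\log^{c}(e+t))$ is attainable exactly when $c>1$. Neither threshold depends on $q$.

If only a fixed accuracy is required, a finite cascade suffices. Define the settling time $T_\varepsilon=\inf\{t\ge t_0:E(t)\le\varepsilon\}$, with $E$ as in Section 2.4.

**Theorem 5.** *Fix $T>t_0$ and a motion on $[0,t_0]$ on which $p\not\equiv0$.*

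*(i) There are constants $M_0,C$ such that, for every small $\varepsilon$, the controller (12) with a finite cascade gives $T_\varepsilon\le C\log^2(1/\varepsilon)$ and $|p|+|v|+|w|\le M_0$ on $[t_0,\infty)$.*

*(ii) For every $M$ there is $c>0$ such that, for every small $\varepsilon$, each control with $|p|+|v|\le M$ on $[t_0,\infty)$ has $T_\varepsilon\ge c\log^2(1/\varepsilon)$.*

*Proof.* For (i), take $\lambda_1=\dots=\lambda_N=1/N$, so that $\Lambda=1$. The coefficient bounds after (15) show that $r,\kappa,\dot\kappa$ are bounded on $[0,T+2]$ uniformly in $N$. The same is then true of $S(t_0)$ and $\int_0^T|S|$. By (9), (8) and (4), it is also true of $w,p,v$ on $[t_0,T+2]$.

For $t\ge T+2$, (14) and (16) give

$$|p|+|v|+|\dot J|\le C_1e^{-n(t-T)},$$

with $C_1$ independent of $N$. Together with (8), this provides $M_0$. Also $n(t)=N$ for $t\ge72N^2$. Choosing $N=\lceil\log(C_1/\varepsilon)\rceil$ gives $T_\varepsilon\le T+72N^2$.

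If (ii) fails, there are motions obeying the bound $M$, and numbers $\varepsilon_k\to0$, with settling times $T_k=o(\log^2(1/\varepsilon_k))$. Their functions $H_k$ have a common bound $M'$. By (19), $|H_k(x^2\pm i0)|\le C\varepsilon_k$ for $|x|\ge\sqrt{T_k+3}$.

For fixed $\zeta$, this set of $x$ has Poisson measure at least $c(\zeta)/\sqrt{T_k+3}$, with $c(\zeta)>0$. Thus (17) gives, for large $k$,

$$\log|H_k(\zeta^2)|\le\log M'+\frac{c(\zeta)}{\sqrt{T_k+3}}\log\frac{C\varepsilon_k}{M'}\longrightarrow-\infty.$$

So $H_k\to0$ pointwise off the slit. By bounded convergence, the integral of $z^jH_k(z)$ over the circle $|z|=t_0$ tends to zero for each integer $j\ge0$.

By Cauchy's theorem and (20), that integral is a fixed nonzero multiple of

$$\int_0^{t_0}t^j\big[\bar p(t)-\bar p(t-1)\big]dt,$$

which does not depend on $k$. All these moments therefore vanish. It follows that $\bar p(t)=\bar p(t-1)$ on $[0,t_0]$, and hence $p=0$ there, a contradiction. ∎

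## 3. SYNCHRONIZATION OF UNCERTAIN FRACTIONAL ORDER DUFFING-HOLMES SYSTEM

*3.1. System description*

The master is

$$D^qx_1=x_2,\qquad D^qx_2=x_1-\alpha x_2-x_1^3+\beta\cos t,\tag{21}$$

with $\alpha>0$. The slave is (2) with the same $f$, and its uncertainty is known only through

$$|\Delta f(Y,t)|\le0.1\|Y\|,\qquad|d(t)|\le0.1.$$

This class contains the perturbation used by Hosseinnia *et al.* (2012), who take $\alpha=0.25$ and $\beta=0.3$.

The existence assumptions of Section 2.1 follow from a known convexity inequality. If $U$ is convex with locally Lipschitz gradient and $D^qX$ is bounded on an interval $[0,t_1]$, then $U(X)$ has a bounded Caputo derivative there, and $D^qU(X)\le\nabla U(X)\cdot D^qX$ almost everywhere (Gomoyunov, 2018, applied to $U(X(0)+\cdot)-U(X(0))$).

Take $U=x_1^4/4+z^2/2$ with $z=x_2+\alpha x_1/2$. Along (21), Young's inequality gives

$$D^qU\le-\frac\alpha2(x_1^4+z^2)+z\Big[\Big(1+\frac{\alpha^2}4\Big)x_1+\beta\cos t\Big]\le C-\frac\alpha2U.$$

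The solution kernel of $D^q+\alpha/2$ is nonnegative and has integral $2/\alpha$. Hence $U\le U(X(0))+2C/\alpha$, and the master is global and bounded.

For the uncontrolled slave, the same computation gives $D^qU(Y)\le C(1+U(Y))$. The fractional Gronwall inequality then excludes escape in finite time.

*3.2. Implementation*

Condition (3) holds with $\delta_0=e_1-\alpha e_2-x_1^3+y_1^3$ and $\rho=0.1(1+\|Y\|)$. The control law becomes

$$u=e_1-\alpha e_2-x_1^3+y_1^3+m-S(t_0)\dot\theta+\big[0.1(1+\|Y\|)+\eta\big]\operatorname{sign}\sigma.\tag{22}$$

It contains neither $\Delta f$ nor $d$. With any kernel from Theorem 2, the errors and the master are bounded, so the slave and the control are bounded too.

Consider the data of Hosseinnia *et al.* (2012), namely $X(0)=(0.2,0.2)^T$, $Y(0)=(0.1,-0.2)^T$ and $t_0=20$. Here $e_1(0)=0.1$. The following statements hold for every $q\in(0,1)$.

1. *Linear surface.* Suppose that a motion converges to zero along $c_1e_1+c_2e_2=0$, with $c_1,c_2>0$. Theorem 3(i) gives
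$$\limsup_{t\to\infty}t^q|e_1(t)|\ge\frac{0.1\,c_2}{c_1\Gamma(1-q)}.$$
No choice of gains for that surface improves the exponent.

2. *Complete synchronization.* Take $a=0$, $T=21$, and the kernel of Lemma 1 with $\mu=2q$ and $L=1$. Then
$$y_1(t)=x_1(t)\quad(t\ge22),\qquad y_2(t)=x_2(t)+\frac{0.1\,t^{-q}}{\Gamma(1-q)}+O(t^{-N}).$$
No control that achieves $e_1\to0$ can reduce the displayed tail.

3. *Synchronization with a constant offset.* Take $a=0.1$ and $\lambda_j=j^{-1/(2\nu)}$ with $\nu<1/2$. Then
$$|x_1-y_1-0.1|+|x_2-y_2|=O\big(\exp(-ct^\nu)\big)$$
for some $c>0$. No control achieves this with $\nu=1/2$.

For $\nu=1/4$, the product in (15) equals $\sinh(\pi s^{-1/2})/(\pi s^{-1/2})$. The sliding variable in item 3 then has the closed form

$$S=\sum_{l=0}^\infty\frac{\pi^{2l}}{(2l+1)!}\;g_{l+1-q}*e_2 .$$

## 4. CONCLUSION

The attainable synchronization rates of an uncertain fractional master-slave pair have been determined, and they are all reached by sliding mode control. A nonzero initial error in the first state leaves a $t^{-q}$ term in the second, unless a constant offset is accepted. Apart from this term, either error can be eliminated in prescribed time, with any power rate for the other. Both can decay like $e^{-\omega}$ exactly when $\mathcal K(\omega)<\infty$, and the optimal settling time is of order $\log^2(1/\varepsilon)$.

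The design assumes a known order $q$, exact measurement of the past errors and ideal switching. The results are analytical, and the effects of noise and sampling are not treated.

REFERENCES:

Arena, P., R. Caponetto, L. Fortuna, D. Porto (1997), Chaos in a fractional order Duffing system, *Proceedings ECCTD*, Budapest, 1259–1262.

Choi, S.-B., D.-W. Park, S. Jayasuriya (1994), A time-varying sliding surface for fast and robust tracking control of second-order uncertain systems, *Automatica*, **30**, 899–904.

Cong, N.D., H.T. Tuan, H. Trinh (2020), On asymptotic properties of solutions to fractional differential equations, *J. Math. Anal. Appl.*, **484**, 123759.

Deng, W., C. Li (2005), Chaos synchronization of the fractional Lü system, *Physica A*, **353**, 61–72.

Feng, Y., L. Li, J.-G. Liu, X. Xu (2018), Continuous and discrete one dimensional autonomous fractional ODEs, *Discrete Contin. Dyn. Syst. B*, **23**, 3109–3135.

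Gomoyunov, M.I. (2018), Fractional derivatives of convex Lyapunov functions and control problems in fractional order systems, *Fract. Calc. Appl. Anal.*, **21**, 1238–1261.

Gripenberg, G., S.-O. Londen, O. Staffans (1990), *Volterra Integral and Functional Equations*, Cambridge University Press.

Hartley, T.T., C.F. Lorenzo, H.K. Qammer (1995), Chaos in a fractional order Chua's system, *IEEE Trans. CAS-I*, **42**, 485–490.

Hosseinnia, S.H., R. Ghaderi, A. Ranjbar N., S. Momani (2012), Synchronization of uncertain fractional-order Duffing-Holmes chaotic system via sliding mode control, arXiv:1206.2414.

Kamal, S., A. Raman, B. Bandyopadhyay (2013), Finite-time stabilization of fractional order uncertain chain of integrator: an integral sliding mode approach, *IEEE Trans. Automatic Control*, **58**, 1597–1602.

Koosis, P. (1988), *The Logarithmic Integral I*, Cambridge University Press.

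Lin, Y.-H., H. Liu (2026), Sharp entanglement and decay thresholds for fractional elliptic operators, arXiv:2611.34585.

Lü, Q., E. Zuazua (2016), On the lack of controllability of fractional in time ODE and PDE, *Math. Control Signals Systems*, **28**, Article 10.

Pisano, A., M.R. Rapaić, Z.D. Jeličić, E. Usai (2010), Sliding mode control approaches to the robust regulation of linear multivariable fractional-order dynamics, *Int. J. Robust Nonlinear Control*, **20**, 2045–2056.

Shen, J., J. Lam (2014), Non-existence of finite-time stable equilibria in fractional-order nonlinear systems, *Automatica*, **50**, 547–551.

Utkin, V.I. (1977), Variable structure systems with sliding modes, *IEEE Trans. Automatic Control*, **22**, 212–222.

Utkin, V.I., J. Shi (1996), Integral sliding mode in systems operating under uncertainty conditions, *Proceedings 35th IEEE Conference on Decision and Control*, 4591–4596.
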